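\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\expandafter\renewcommand\csname theintro-theorem\endcsname{\Alph{intro-theorem}}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shW}{\mathscr{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Quantum eigenvalues and the minimal model program]{Quantum eigenvalues beyond the end of the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

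\keywords{Quantum cohomology; minimal model program; varieties of maximal Albanese dimension}

\begin{abstract}
We construct varieties of general type, in every dimension at least four, on which quantum multiplication by the first Chern class has an eigenvalue that corresponds to no step of the minimal model program, for every polarization. We also show that the times attached to such eigenvalues can be prescribed at will.
\end{abstract}

\maketitle

\subsection{Introduction}
This paper gives a negative answer to the question of whether the minimal model program accounts for the eigenvalues of quantum multiplication by $c_1$. The question extends to arbitrary runs of the program a picture due to Gonz\'alez--Woodward \cite{GW} and Charest--Woodward \cite{CW}. All varieties are complex, and a polarization is an ample $\RR$-divisor class.

A polarized non-uniruled smooth projective variety $(X,\omega)$ determines two sets of real numbers. The set $\cT(X,\omega)$ consists of the times $t$ at which the minimal model program following the classes $\omega+tK_X$ performs a contraction or a flip. These are the singular times of the K\"ahler--Ricci flow in the program of Song--Tian \cite{ST}. The set $\cS(X,\omega)$ consists of the valuations of the non-zero eigenvalues of $c_1(X)\star$ on small quantum cohomology, where a curve of class $\beta$ has weight $T^{\omega\cdot\beta}$. The question is whether
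$$\cS(X,\omega)=\cT(X,\omega).$$

\begin{intro-theorem}\label{main}
For every $n\ge 4$ there is a smooth projective $n$-fold $X$, of general type and of maximal Albanese dimension, containing disjoint smooth divisors $E_1,\dots,E_\delta$ with $\delta\ge1$, and rational curves $\ell_j,\sigma_j\subset E_j$, such that:
\begin{enumerate}
\item Every run of the minimal model program on $X$ contracts the $E_j$ in some order, and ends with the canonical model.
\medskip
\item For every polarization $\omega$, setting $s_j=\omega\cdot\ell_j$ and $r_j=\omega\cdot\sigma_j$, we have
$$\cT(X,\omega)=\{s_j\}_{1\le j\le\delta}\qquad\text{and}\qquad \cS(X,\omega)=\{s_j,\ s_j+2r_j\}_{1\le j\le \delta}.$$
\end{enumerate}
In particular $\max\cS(X,\omega)>\max\cT(X,\omega)$ for all $\omega$.
\end{intro-theorem}

When $n=4$ we compute the spectrum exactly. Each $E_j$ contributes three non-zero eigenvalues, with leading terms
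$$-4\,T^{s_j},\qquad -4\,T^{s_j},\qquad -\tfrac{27}{16}\,T^{s_j+2r_j}.$$
By (1), the third cannot be attributed to a different run of the program. Its valuation cannot be bounded in terms of $\cT(X,\omega)$ either. Indeed, adding to $\omega$ the pullback of a large ample class from the canonical model fixes the $s_j$ and makes the $r_j$ as large as we like.

In higher dimension a single singular time is compatible with any finite list of later valuations.

\begin{intro-theorem}\label{any}
For every $m\ge1$ there is a smooth projective variety $X$ of dimension $3m+4$, of general type and of maximal Albanese dimension, with the following property. For any real numbers $0<t_0<t_1<\dots<t_m$ there is a polarization $\omega$ such that
$$\cT(X,\omega)=\{t_0\}\qquad\text{and}\qquad\cS(X,\omega)=\{t_0,t_1,\dots,t_m\}.$$
The resulting minimal model has only hypersurface singularities, with factorial complete local rings.
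\end{intro-theorem}

Earlier results go in the positive direction. The quantum cohomology of a toric orbifold splits according to the steps of a toric minimal model program \cite{GW}. A similar decomposition of the Fukaya category is conjectured in \cite{CW} for runs that meet no singularities. Blow-ups of surfaces are treated by Gyenge--Szab\'o \cite{GS}, blow-ups with arbitrary smooth centers by Iritani \cite{Iritani}, and standard flips by Gu--Yu--Yu \cite{GYY} and Shen--Shoemaker \cite{SS}. Decomposition by eigenvalues is also central to \cite{KKPY} and \cite{HL}. Our examples contradict none of these statements, and we do not attribute the unrestricted equality $\cS=\cT$ to these authors. They show that the correspondence breaks down once the program produces a curve of threefold ordinary double points.

The proofs start from the classical fact that $c_1\star$ has the eigenvalue $0$ on a quadric of dimension at least two, polarized by its hyperplane class. When a family of quadrics is contracted, this part of its cohomology produces no eigenvalue at the time of the contraction. Rational curves in the base of the family can still give it a non-zero eigenvalue, of larger valuation. To compute that eigenvalue, we place the family in a variety that is generically finite over its image in an abelian variety, so that no other rational curves contribute, and apply Givental's mirror theorem.

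We leave two matters open: the inclusion $\cT\subseteq\cS$, which holds in our examples, and the equality for non-uniruled threefolds, whose minimal models have isolated singularities.

\subsection{Background}
We use the minimal model program with scaling \cite{BCHM}, with the usual parameter inverted. Start with $X_0=X$, and let $\omega_i$ be the pushforward of $\omega$ to the $i$-th model $X_i$. If $K_{X_i}$ is not nef, let $\tau$ be the largest number for which $\omega_i+\tau K_{X_i}$ is nef. This class vanishes on a $K_{X_i}$-negative extremal ray, which is contracted or flipped to give $X_{i+1}$. The set $\cT(X,\omega)$ consists of these numbers $\tau$. By the cone theorem \cite[Theorem 3.7]{KM}, each such ray is spanned by a rational curve.

Quantum cohomology is taken over the Novikov field
$$\Lambda=\Big\{\sum_i a_iT^{\lambda_i}\ \Big|\ a_i\in\CC,\ \lambda_i\in\RR,\ \lambda_i\to\infty\Big\}.$$
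This field is algebraically closed, and has the valuation $\val(T^\lambda)=\lambda$.

Let $(E,\omega)$ be a polarized smooth projective variety, and $N$ a line bundle on $E$ whose dual is ample. Put
$$e=c_1(N)\qquad\text{and}\qquad c=c_1(E)+e.$$
For a non-constant genus zero stable map $\mu\colon C\to E$ we have $H^0(C,\mu^*N)=0$. The spaces $H^1(C,\mu^*N)$ therefore form a vector bundle $N_d$ on $\overline{M}_{0,3}(E,d)$ for $d\neq0$. The quantum cohomology $QH(N)$ of the total space of $N$ is $H^*(E,\Lambda)$, with the product
\begin{equation}\label{local}
\alpha\star\alpha'=\alpha\alpha'+e\cdot\Phi(\alpha,\alpha'),
\end{equation}
where
$$\Phi(\alpha,\alpha')=\sum_{d\ne0}T^{\omega\cdot d}\,{\rm ev}_{3*}\Big({\rm ev}_1^*\alpha\cdot{\rm ev}_2^*\alpha'\cdot c_{\rm top}(N_d)\cap[\overline{M}_{0,3}(E,d)]^{\rm vir}\Big).$$

\begin{lemma}\label{reduction}
Let $(X,\omega)$ be a polarized smooth projective variety. Assume that all rational curves on $X$ lie in disjoint smooth divisors $E_1,\dots,E_\delta$, whose normal bundles $N_j$ have ample duals. Then the non-zero eigenvalues of $c_1(X)\star$ are those of $c\,\star$ on $\bigoplus_jQH(N_j)$, with the same multiplicities.
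\end{lemma}

\begin{proof}
Write $i_j\colon E_j\to X$ for the inclusions. Every non-constant genus zero stable map $\mu$ has image in a single $E_j$. Since $H^0(C,\mu^*N_j)=0$, so do all of its infinitesimal deformations. For $\beta\ne0$ the space $\overline{M}_{0,3}(X,\beta)$ is thus the disjoint union of the spaces $\overline{M}_{0,3}(E_j,d)$ with $i_{j*}d=\beta$. The two obstruction theories differ by the bundle $(N_j)_d$, so the virtual classes differ by its top Chern class. As $i_j^*c_1(X)=c$, we get
$$c_1(X)\star x=c_1(X)\,x+\sum_j i_{j*}\Phi_j(c,i_j^*x)\qquad\text{for all }x\in H^*(X,\Lambda).$$

Now $i_j^*i_{j*}$ is multiplication by $e$, and $i_k^*i_{j*}=0$ for $k\neq j$. By (\ref{local}), the restriction map
$$H^*(X,\Lambda)\longrightarrow\bigoplus_jQH(N_j)$$
intertwines $c_1(X)\star$ and $c\,\star$. On its kernel the first operator is a cup product, hence nilpotent. Its image contains each $e\cdot H^*(E_j,\Lambda)$, so on its cokernel the second operator is a cup product too, and again nilpotent. The lemma follows.
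\end{proof}

We compute $QH(N)$ in the following setting. Let $G$ be a smooth toric Fano variety, with toric divisors $D_i$. Let $E\subseteq G$ be a smooth complete intersection of members of globally generated line bundles $L_a$; we allow $E=G$. Assume that $H^*(G,\CC)\to H^*(E,\CC)$ is surjective, and bijective in degree two, and that $N^{-1}$ is the restriction of an ample line bundle on $G$.

Fix a nef basis $p_1,\dots,p_k$ of $H^2(G,\ZZ)$ and set $q^d=\prod q_i^{p_i\cdot d}$. For a divisor class $D=\sum a_ip_i$ we write
$$\widehat D=z\sum_ia_iq_i\frac{\partial}{\partial q_i}\qquad\text{and}\qquad [D]_d=\frac{\prod_{\nu\le D\cdot d}(D+\nu z)}{\prod_{\nu\le0}(D+\nu z)}.$$
If $D\cdot d<0$, then $1/[D]_d$ is a polynomial divisible by $D$. Summing over effective curve classes, define a series with coefficients in the cohomology of $E$ by
$$I=q^{p/z}\sum_dI_d\,q^d,\qquad I_d=\frac{\prod_a[L_a]_d}{[e]_d\,\prod_i[D_i]_d},$$
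where $q^{p/z}=\exp(\sum p_i\log q_i/z)$. If $z$ and all divisor classes have degree one, then $I_d$ is homogeneous of degree $-c\cdot d$. We only need the case of the mirror theorem in which there is no change of variables.

\begin{theorem}[\cite{Givental}; see also \cite{CG}, \cite{CCIT}]\label{mirror}
Suppose that $c$ is nef on $G$, and that $I_d=O(z^{-2})$ for all $d\ne0$. Then $I$ is the small $J$-function of the total space of $N$. Consequently, if a polynomial differential operator $P(q,\widehat p,z)$ annihilates $I$, then $P(q,p,0)=0$ in $QH(N)$, where products are quantum products and $q^d=T^{\omega\cdot d}$.
\end{theorem}

In this setting the $\Lambda$-algebra $QH(N)$ is generated by divisor classes. Indeed, take a basis of $H^*(E,\CC)$ consisting of monomials in such classes. The corresponding quantum monomials differ from them by terms of positive valuation, so they form a basis over $\Lambda$.

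The last tool is the Lefschetz theorem for quasi-projective varieties.

\begin{theorem}[{\cite[Part II, \S1.2]{GM}}]\label{lefschetz}
Let $U$ be a smooth connected locally closed subvariety of a projective space, and $V$ a general hyperplane section of $U$. Then $H_i(V,\ZZ)\to H_i(U,\ZZ)$ is bijective for $i<\dim U-1$.
\end{theorem}

\subsection{Construction of the varieties}
Projective bundles parametrize lines. We fix the following data:
\begin{itemize}
\item a simply connected smooth projective variety $S$;
\item a direct sum $\shN$ of $b\ge4$ line bundles on $S$ whose duals are very ample;
\item a line bundle $M$ and a nowhere degenerate quadratic form $Q$ on $\shN$ with values in $M^{-1}$, such that $\Theta=K_S-\det\shN-M$ is nef.
\end{itemize}
Let $E\subset\PP(\shN)$ be the smooth quadric bundle defined by $Q$, and let $N=\shO(-1)|_E$. The dual of $N$ is ample.

\begin{proposition}\label{construction}
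There is a birational morphism $\varphi\colon X\to Z$ of projective varieties of dimension $n=\dim S+b-1$, with $X$ smooth, such that:
\begin{enumerate}
\item $Z$ is a hypersurface in a smooth variety, singular exactly along disjoint copies $S_1,\dots,S_\delta$ of $S$, with $\delta\ge1$. The morphism $\varphi$ is the blow-up of their union, and each exceptional divisor $E_j$ is a copy of $E$ with normal bundle $N$.
\item $K_X=\varphi^*K_Z+(b-3)\sum E_j$. The divisor $K_Z$ is nef and big, and it is ample if $\Theta$ is.
\item There is a morphism from $X$ to an abelian variety which contracts exactly the curves lying in the $E_j$. There is also a morphism $X\to S$ which restricts to the projection on each $E_j$.
\item For each $j$, all lines in the fibers of $E_j\to S_j$ have the same class $\ell_j\in H_2(X,\ZZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the ambient variety.} Let $P=\PP(\shO_S\oplus\shN)$, of dimension $n+1$, and let $\zeta=\shO_P(1)$. We omit pullbacks of line bundles from the notation. The summand $\shO_S$ gives a section $x_0$ of $\zeta$. The locus $x_0\neq0$ is the total space of $\shN$, and we identify $S$ with its zero section.

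The bundle $\zeta$ is globally generated, and ample on the divisor $x_0=0$. A curve of $\zeta$-degree zero is therefore a complete curve in the total space of $\shN$, and so lies in $S$. Hence $n+2$ general sections of $\zeta$ define a surjection $g\colon P\to\PP^{n+1}$ which contracts $S$ to a point, and contracts no curve outside $S$.

Choose an abelian variety $A$ with a finite surjection $h\colon A\to\PP^{n+1}$. After composing $h$ with a general automorphism of $\PP^{n+1}$, it is \'etale over $g(S)$, and $P\times_{\PP^{n+1}}A$ is smooth of pure dimension $n+1$ by Kleiman's transversality theorem \cite{Kleiman}. Let $Y$ be a connected component of this fiber product.

The morphism $Y\to P$ is finite, surjective, and \'etale over a neighborhood of $S$. As $S$ is simply connected, its preimage is a disjoint union of copies $S_1,\dots,S_\delta$, each with normal bundle $\shN$. The morphism $Y\to A$ contracts exactly the curves in the $S_j$. In its Stein factorization, $\rho\colon Y\to Y_0$ is therefore an open embedding on $U=Y\smallsetminus\bigcup S_j$, and $\zeta$ is the pullback of an ample line bundle on $Y_0$. Finally $K_{Y/P}=(n+2)\zeta$, by base change from $h$, so that
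\begin{equation}\label{canonical}
K_Y=(n+1-b)\zeta+K_S-\det\shN.
\end{equation}

\smallskip
\noindent
\emph{Step 2: the hypersurface.} Let $\mathscr{I}$ be the ideal of $\bigcup S_j$, and put $L=k\zeta-M$. For $k\gg0$ the sections of $L\otimes\mathscr{I}^3$ embed $U$ in a projective space. This follows from Serre's theorem, applied to $\rho_*(M^{-1}\otimes\mathscr{I}^3)$ on $Y_0$. The form $Q$ gives a further section $x_0^{k-2}Q$ of $L$. Let $Z$ be the zero locus of a general element of
$$\CC\cdot x_0^{k-2}Q+H^0(Y,L\otimes\mathscr{I}^3).$$

Then $Z\cap U$ is a general hyperplane section of $U$, so it is smooth and connected. Along each $S_j$ the equation of $Z$ has order two, and its leading term is a non-zero multiple of $Q$. Let $X$ be the proper transform of $Z$ in the blow-up of $Y$ along $\bigcup S_j$. It meets each exceptional divisor $\PP(\shN)$ in the smooth scheme $E$, which is a Cartier divisor on $X$. Thus $X$ is smooth, and (1) holds. The projections of $Y$ to $A$ and $S$ give (3).

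Since $S_j$ has codimension $b$ in $Y$, the discrepancy of $E_j$ is $(b-1)-2$. By (\ref{canonical}) and adjunction,
$$K_Z=\big((k+n+1-b)\zeta+\Theta\big)|_Z.$$
Here $\zeta|_Z$ is nef and big, and the morphism $Y\to\PP^{n+1}\times S$ is finite. This gives (2).

\smallskip
\noindent
\emph{Step 3: the two rulings.} Statement (4) is clear if $b\ge5$, since the fibers are then quadrics of dimension at least three. Suppose that $b=4$. Let $F\simeq\PP^1\times\PP^1$ be the fiber of $E_j$ over a point $y\in S_j$, and let $\ell',\ell''$ be lines in its two rulings.

We have $E_j\cdot(\ell'-\ell'')=0$. By the Gysin sequence, $\ell'-\ell''$ lifts to the circle bundle of $N|_F$. It is therefore homologous in $X$ to a $2$-cycle $\gamma$ in
$$X\smallsetminus\bigcup_k E_k=Z\cap U$$
which lies as close to $F$ as we wish. We may assume that $\gamma$ lies in a coordinate ball $\Delta\subset Y$ around $y$ which meets $S_j$ in a linear subspace and misses the other $S_k$. The set $\Delta\smallsetminus S_j$ has the homotopy type of a $7$-sphere, so $\gamma$ is a boundary in $U$. Since $\dim U\ge4$, Theorem \ref{lefschetz} shows that $\gamma$ is a boundary in $Z\cap U$. Hence $\ell'$ and $\ell''$ are homologous in $X$.
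\end{proof}

By (2) and (3), $X$ is of general type and of maximal Albanese dimension. An abelian variety contains no rational curves, so Lemma \ref{reduction} applies to $X$.

We next run the minimal model program. To reach all dimensions, we allow a factor $B$ which is either a point or a product of curves of genus two. Curves on $X$ are viewed in $X\times B$ by choosing a point of $B$.

\begin{lemma}\label{mmp}
For $J\subseteq\{1,\dots,\delta\}$, let $X_J$ be the blow-up of $Z$ along the $S_j$ with $j\notin J$.
\begin{enumerate}
\item Every $K$-negative extremal ray of $X_J\times B$ is spanned by a curve in some $E_j$ with $j\notin J$. For each $j\notin J$ the class $\ell_j$ spans such a ray, whose contraction is $X_J\times B\to X_{J\cup\{j\}}\times B$.
\item Let $\omega$ be a polarization on $X\times B$, and put $s_j=(\omega\cdot\ell_j)/(b-3)$. Suppose that, for every $j$, we have $(\omega+s_jK_{X\times B})\cdot\Gamma>0$ for all curves $\Gamma\subset E_j$ not contracted by $\varphi$. Then the program with scaling ends with $Z\times B$, and $\cT(X\times B,\omega)=\{s_1,\dots,s_\delta\}$.
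\end{enumerate}
\end{lemma}

\begin{proof}
The canonical class $K$ of $X_J\times B$ is the sum of a nef class and $(b-3)\sum_{j\notin J}E_j\times B$. A $K$-negative rational curve therefore lies in some $E_j\times B$, and it maps to a point of $B$. The morphism in (1) is projective and birational, with normal target. By Proposition \ref{construction}(4), all the curves that it contracts are proportional to $\ell_j$. Since $K\c\ell_j=-(b-3)$, this proves (1).

For (2), suppose that the program has reached $X_J\times B$, and that its next step occurs at time $\tau$. The morphism $X\to X_J$ is an isomorphism near $E_j$ for $j\notin J$, so nefness gives $\tau\le s_j$ for these $j$. The ray of the next step is spanned by a $K$-negative curve $\Gamma$ in one of these $E_j$. If $\varphi$ did not contract $\Gamma$, we would have
$$0=(\omega+\tau K)\cdot\Gamma\ge(\omega+s_jK)\cdot\Gamma>0.$$
So the ray is spanned by $\ell_j$, and $\tau=s_j$. By (1), the program continues until all the $E_j\times B$ are contracted.
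\end{proof}

\subsection{Proof of Theorem \ref{main}}
We apply Proposition \ref{construction} with
$$S=\PP^1,\qquad \shW=\shO(-1)\oplus\shO(-2),\qquad\shN=\shW\otimes\CC^2,\qquad M=\shO(3).$$
For $Q$ we take the determinant, which has values in $\det\shW=M^{-1}$. Here $b=n=4$, and $\Theta$ has degree $-2+6-3=1$. Thus $K_Z$ is ample, and $Z$ is the canonical model of $X$. The argument has four steps.

\smallskip
\noindent
\emph{Step 1: the minimal model program.} The quadric bundle is
$$E=\PP(\shW)\times\PP^1=\mathbf{F}_1\times\PP^1.$$
Its cone of curves is generated by a fiber $\ell'$ of the Hirzebruch surface $\mathbf{F}_1$, a copy $\ell''$ of the second factor, and the negative section $\sigma$ of $\mathbf{F}_1$. Let $u,v,f$ be the dual basis of $H^2(E,\ZZ)$, in this order. The six toric divisors have classes
$$u,\quad u-f,\quad f,\quad f,\quad v,\quad v,$$
and the classical relations are $u(u-f)=v^2=f^2=0$.

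The curve $\sigma$ corresponds to the subbundle $\shO(-1)\subset\shW$, so $N$ has degree $-1$ on each of the three generators. In other words,
$$e=-(u+v+f)\qquad\text{and}\qquad c=u+v.$$
Write $\sigma_j$ for the copy of $\sigma$ in $E_j$. In $X$, every curve in $E_j$ is a non-negative combination of $\ell_j$ and $\sigma_j$, and
$$K_X\cdot\ell_j=-1,\qquad K_X\cdot\sigma_j=0.$$
Lemma \ref{mmp}(1) now shows that, at every stage, the only $K$-negative extremal rays are those spanned by the remaining $\ell_j$. This is part (1) of the theorem. Moreover, $\omega+s_jK_X$ has degree $0$ on $\ell_j$ and degree $r_j>0$ on $\sigma_j$. So Lemma \ref{mmp}(2) applies to every $\omega$, and gives the formula for $\cT(X,\omega)$.

\smallskip
\noindent
\emph{Step 2: a presentation of $QH(N_j)$.} We check the hypotheses of Theorem \ref{mirror}. The class $c$ is nef. For $d\ne0$ we have $e\cdot d<0$, so $I_d$ is divisible by $e$. If $c\cdot d\ge1$, homogeneity gives $I_d=O(z^{-2})$. If $c\cdot d=0$, then $d$ is a multiple of $\sigma$, so that $(u-f)\cdot d<0$. In this case $I_d$ is divisible by $e(u-f)$, and again $I_d=O(z^{-2})$.

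Let $q_1,q_2,q_3$ correspond to $\ell',\ell'',\sigma$. Comparing consecutive coefficients of $I$, and using the classical relations for the initial ones, we see that $I$ is annihilated by
$$\widehat u(\widehat u-\widehat f)-q_1\widehat e,\qquad \widehat v^{\,2}-q_2\widehat e,\qquad \widehat f^{\,2}-q_3(\widehat u-\widehat f)\widehat e.$$
Fix $j$ and put $a=T^{s_j}$ and $w=T^{r_j}$. By Proposition \ref{construction}(4), both $q_1$ and $q_2$ specialize to $a$, while $q_3$ specializes to $w$. We obtain a surjection onto $QH(N_j)$ from the algebra $R$ with generators $u,v,f$ over $\Lambda$ and relations
\begin{equation}\label{relations}
u(u-f)=ae,\qquad v^2=ae,\qquad f^2=w(u-f)e,
\end{equation}
where $e=-(u+v+f)$.

The quadratic parts of these relations are $u(u-f)$, $v^2$ and $f^2-w(u-f)e$. Since $w\neq1$, their only common zero is the origin. Hence $\dim_\Lambda R=8=\dim H^*(E)$, and $R\simeq QH(N_j)$.

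\smallskip
\noindent
\emph{Step 3: the eigenvalues.} The eigenvalues of $c\,\star$ are the values of $u+v$ at the points of $\Spec R$, counted with their lengths. The only point with $e=0$ is the origin, where $u+v=0$.

On the open subscheme $e\ne0$, the functions $u$ and $v$ are invertible by (\ref{relations}). Set $x=v/u$. The equation $u(u-f)=v^2$ gives
$$u-f=x^2u,\qquad f=(1-x^2)u,\qquad e=-(2-x)(1+x)u.$$
In particular $x$, $2-x$ and $1+x$ are invertible. The equation $v^2=ae$ then gives
$$u=-a\,\frac{(2-x)(1+x)}{x^2}.$$
After division by $(1+x)u^2$, the last relation in (\ref{relations}) becomes
\begin{equation}\label{cubic}
(1-x)^2(1+x)+w\,x^2(2-x)=0.
\end{equation}
At $x=0,2,-1$ the left-hand side takes the non-zero values $1,3,3w$. All the steps can therefore be reversed, and the subscheme $e\ne0$ is isomorphic to the scheme of roots of (\ref{cubic}). The eigenvalue attached to a root $x$ is
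\begin{equation}\label{eigenvalue}
\lambda=(1+x)u=-a\,\frac{(2-x)(1+x)^2}{x^2}\neq0.
\end{equation}

The cubic (\ref{cubic}) has leading coefficient $1-w$, a unit in the valuation ring of $\Lambda$. Its three roots thus lie in this ring, and they reduce to $1,1,-1$. For the first two, (\ref{eigenvalue}) has leading term $-4a$. For the third,
$$1+x=-w\,\frac{x^2(2-x)}{(1-x)^2}$$
has leading term $-\frac34w$, so (\ref{eigenvalue}) has leading term $-\frac{27}{16}aw^2$. The three valuations are $s_j$, $s_j$ and $s_j+2r_j$. By Lemma \ref{reduction}, this proves the theorem for $n=4$.

\smallskip
\noindent
\emph{Step 4: higher dimension.} Consider $X\times B$, where $B$ is a product of $n-4$ curves of genus two, with the divisors $E_j\times B$ and an arbitrary polarization. Step 1 goes through unchanged, since Lemma \ref{mmp} allows the factor $B$.

Genus zero stable maps to $B$ are constant and unobstructed. Hence
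$$\overline{M}_{0,3}(X\times B,\beta)=\overline{M}_{0,3}(X,\beta)\times B$$
with the product virtual class, and quantum multiplication by $c_1(X\times B)$ is
$$\big(c_1(X)\star\big)\otimes1+1\otimes\big(c_1(B)\cup\big).$$
The second summand is nilpotent and commutes with the first. The set of eigenvalues is therefore the same as on $X$ with the restricted polarization.

\subsection{Proof of Theorem \ref{any}}
Let $V\subset\PP^4$ be a smooth quadric threefold. This time we apply Proposition \ref{construction} with
$$S=V^m,\qquad\shN=\shO(-1,\dots,-1)^{\oplus5},\qquad M=\shO(2,\dots,2),$$
and with $Q$ the sum of the five squares. Then $\Theta=0$, $b=5$ and $n=3m+4$. The hypersurface $Z$ is smooth in codimension three, so its complete local rings are factorial by Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}.

We have $E=V\times S=V^{m+1}$. Let $h_0,\dots,h_m$ be the hyperplane classes of the factors, with $h_0$ coming from the fiber over $S$. Then
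$$e=-\sum_{i=0}^mh_i\qquad\text{and}\qquad c=2\sum_{i=0}^mh_i=-2e.$$

Pull back $h_1,\dots,h_m$ to $X$ by the morphism $X\to S$. The class
$$-2t_0\sum_jE_j+\sum_{i=1}^m2(t_i-t_0)h_i$$
restricts to the ample class $2\sum_{i=0}^mt_ih_i$ on each $E_j$. It is thus relatively ample over the abelian variety in Proposition \ref{construction}(3). Adding the pullback of a sufficiently ample class, we obtain a polarization $\omega$ with the same restrictions. Now
$$(\omega+t_0K_X)|_{E_j}=2\sum_{i=1}^m(t_i-t_0)h_i$$
is the pullback of an ample class on $S$. Lemma \ref{mmp}(2) therefore gives $\cT(X,\omega)=\{t_0\}$.

For $d\ne0$ we have $c\cdot d\ge2$, so Theorem \ref{mirror} applies to $E\subset(\PP^4)^{m+1}$. Write $d_i=h_i\cdot d$ and $|d|=\sum d_i$. Then
$$I_d=\prod_{\nu=0}^{|d|-1}(e-\nu z)\cdot\prod_{i=0}^m\frac{\prod_{\nu=1}^{2d_i}(2h_i+\nu z)}{\prod_{\nu=1}^{d_i}(h_i+\nu z)^5}.$$
If $d_i\ge1$ and $d'$ is obtained by lowering $d_i$ by one, this gives
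$$(h_i+d_iz)^4I_d=2\big(2h_i+(2d_i-1)z\big)\big(e-|d'|z\big)I_{d'}.$$
Together with the classical relation $h_i^4=0$, this says that $I$ is annihilated by
$$\widehat h_i^{\,4}-2q_i(2\widehat h_i+z)\widehat e.$$
We deduce that
$$QH(N_j)\simeq\Lambda[h_0,\dots,h_m]\big/\big(h_i^4-4T^{2t_i}h_ie\ \big|\ 0\le i\le m\big),$$
because the right-hand side surjects onto the left-hand side and both have dimension $4^{m+1}$.

Consider a point of the spectrum of this algebra at which $e\neq0$. Each non-zero coordinate satisfies $h_i^3=4T^{2t_i}e$, so
$$\val h_i=\frac{2t_i+\val e}{3}.$$
These numbers are pairwise distinct. Since $e=-\sum h_i$, it follows that $\val e=\val h_i$ for one of these indices $i$, and hence $\val e=t_i$.

Conversely, for each $i$ there is a point with $h_i^2=-4T^{2t_i}$ and all other coordinates zero, and at this point $\val e=t_i$. As $c=-2e$, Lemma \ref{reduction} gives
$$\cS(X,\omega)=\{t_0,\dots,t_m\}.$$

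\end{document}
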